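# A Dichotomy for Weighted Domination on Hereditary Graph Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dominating Set is fixed-parameter tractable on two incomparable families of graph classes: the monadically dependent classes [Dreier, Mählmann, Toruńczyk 2026], and the classes without long co-matchings and double-ladders [Cheng, Mock, Rossmanith 2026]. We find one condition behind both results and prove that it is the exact limit of tractability for weighted domination with lists and demands. Call a class *tame* if the optimal solutions of instances with boundedly many variables cannot encode arbitrarily large grids. The problem is fixed-parameter tractable on every tame class and W[1]-hard on every other hereditary class. Tameness strictly generalizes both known families. For ladder-free classes we also obtain a dichotomy without weights.

## 1 Introduction

On which graph classes can a dominating set of size $k$ be found in fixed-parameter tractable (fpt) time? Two lines of work give very general answers.

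The first is specific to domination. It runs through biclique-free graphs [15], progressive exploration [11] and weakly closed graphs [14]. Cheng, Mock and Rossmanith [5] unified these results by solving the problem on all classes that are co-matching-free and double-ladder-free.

The second treats all of first-order logic. It ends with the theorem of Dreier, Mählmann and Toruńczyk [9] that model checking is fpt on monadically dependent classes.

Neither family contains the other, so neither is the limit for domination. We determine the limit for the following problem.

> **Weighted List Domination.** The input consists of a graph $G$, lists $X_1,\dots,X_k\subseteq V(G)$, costs $c_i\colon X_i\to\mathbb Q$, and a set $W$ of *demands* $(v,I)$ with $v\in V(G)$ and $I\subseteq[k]$. A tuple $\bar x\in X_1\times\dots\times X_k$ is a *solution* if for every demand $(v,I)$ some $i\in I$ has $v\in N[x_i]$. The task is to find a solution minimizing $\sum_i c_i(x_i)$, if one exists. The parameter is the number $k$ of *variables*.

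Full lists and the demands $(v,[k])$ give Dominating Set and its weighted version. In general, the demands express the domination-type problems of [11] on vertex-colored graphs. These are given by sentences $\exists\bar x\forall y\,\varphi$, where $\varphi$ is a positive Boolean combination of colors and atoms $\operatorname{dist}(x_i,y)\le1$. Once the colors of $\bar x$ are guessed, the demands are the clauses of $\varphi$.

### 1.1 New Results

**Contribution 1: The Dichotomy.** The dividing line is whether optimal solutions can encode pairs.

**Definition 1.1.** A relation on $V(G)$ is *definable with $K$ variables* if it is obtained by projecting the set of optimal solutions of an instance on $G$ with at most $K$ variables to a sequence of coordinates. A *grid of order $N$* is a relation
$$\{(u_p,v_q,x_{pq}) : p,q\in[N]\}$$
in which each of the families $(u_p)$, $(v_q)$ and $(x_{pq})$ consists of distinct vertices. A class is *tame* if, for every $K$, the grids definable with $K$ variables in its graphs have bounded order. Otherwise it is *wild*.

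**Theorem 1.2.** *Let $\mathcal C$ be a graph class.*

1. *If $\mathcal C$ is tame, then Weighted List Domination is solvable on $\mathcal C$ in time $f(k)\cdot s^{O(1)}$, where $s$ is the input size. The algorithm is deterministic, and only $f$ depends on $\mathcal C$.*
2. *If $\mathcal C$ is hereditary and wild, then the problem is W[1]-hard on $\mathcal C$.*

**Contribution 2: Stable Classes Without Weights.** The paper [5] closes by asking for a tractable notion beyond monadic stability. Among ladder-free classes, we identify the most general one for list domination. Here *List Domination* is the problem of deciding whether a solution exists.

**Theorem 1.3.** *Let $\mathcal C$ be hereditary and ladder-free. If, for every $K$, instances with $K$ variables and zero costs define only grids of bounded order, then Weighted List Domination is fpt on $\mathcal C$. Otherwise, List Domination is already W[1]-hard on $\mathcal C$.*

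**Contribution 3: Unification.** Tameness contains both known families, and further classes.

**Theorem 1.4.** *The following classes are tame:*

1. *classes that are co-matching-free and double-ladder-free;*
2. *monadically dependent classes;*
3. *for each $t$, the complements of graphs that exclude the $1$-subdivision of $K_{t,t}$ as a subgraph.*

The complements of $2$-subdivided cliques fall under the third item, but under neither of the first two.

**Scope.** The algorithm applies to plain Dominating Set, whereas the lower bounds use lists and demands. They must: co-bipartite graphs are wild (Lemma 2.2), but have domination number at most two. We do not classify the unweighted problem on classes that contain long ladders.

### 1.2 Related Work

**Connection to Domination Cores.** The algorithms of [5, 11, 14] rely on a bounded set of vertices whose domination implies that of the whole graph. Already co-matchings have no such set. On the negative side, Dominating Set is W[1]-hard on some ladder-free class and on some co-matching-free class [7].

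**Connection to First-Order Model Checking.** Monadic dependence is the limit for first-order model checking on hereditary classes [8, 9]. The algorithm of [9] uses merge-width decompositions [6], which hereditary classes beyond that limit do not have. Ours uses no decomposition, but has a larger polynomial running time. Grids are the known obstruction to monadic dependence, and our Ramsey arguments are in the spirit of [3, 8]. Defining relations by optimal solutions is an idea from valued constraint satisfaction; see [16].

### 1.3 Techniques

The algorithm maintains a graph of pairs of vertices that might occur together in a better solution than the best one known. If all balls of a fixed radius in this graph are small, ball growing in the style of [1] produces small subproblems. Otherwise, dependent random choice [12] gives a distribution on short walks with independent endpoints.

We then test the edges of these walks. A true solution either splits into parts that can be optimized recursively, or is held together by a small certificate that can be found in polynomial time. Edges with neither explanation are deleted. Multiplicative weights, as in [4], keep the explanations in general position.

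The heart of the proof is that some test always deletes many edges. If none did, Ramsey's theorem would give a homogeneous array of explained walks. Splits in this array can be mixed into a better solution, while certificates define a grid.

### 1.4 Organization of the Paper

Section 2 collects the tools. Section 3 presents the algorithm, up to one progress lemma that is proved in Section 4. Section 5 contains the lower bound and the comparison with other classes. Section 6 discusses variants.

## 2 Preliminaries

Let $n=|V(G)|$. This number stays fixed in all recursive calls. Constant factors in $O(\cdot)$ may depend on $k$ and $\mathcal C$, but the exponent in "polynomial time" is absolute.

**Candidates and Witnesses.** We treat the lists as disjoint, and call the elements of $X=X_1\sqcup\dots\sqcup X_k$ *candidates*. Demands are also called *witnesses*. A candidate $x\in X_i$ *covers* $(v,I)$ if $i\in I$ and $v\in N[x]$; otherwise it *misses* it. A tuple covers a witness if one of its entries does. We write $\bar x_C$ for the restriction of $\bar x$ to $C\subseteq[k]$. Finding the cheapest $\bar x_C$ that covers a given set of witnesses is an instance with $|C|$ variables.

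**Lemma 2.1.** *Definable relations are closed under projection, under passing to the minimizers of a sum of unary functions, and under nonempty conjunction with other definable relations, lists and demands. The numbers of variables add up.*

*Proof.* For minimization, add a small multiple of the new function to the costs. For conjunction, intersect the lists and add the costs of shared variables. A solution attains the sum of the optima exactly if it is optimal in each constituent. ∎

**Lemma 2.2.** *If $\mathcal C$ is tame, there is $d\ge2$ such that $\{N[v]:v\in V(G)\}\cup\{\emptyset\}$ has VC-dimension less than $d$ for all $G\in\mathcal C$.*

*Proof.* Name the vertices of a large shattered set $u_p$, $v_q$ and $x_{pq}$, and use these families as three lists. For each triple outside the grid, demand a vertex that is dominated by all of these vertices except the three in the triple. This defines the grid with zero costs. ∎

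By the Sauer–Shelah lemma, closed neighborhoods then have at most $m^d$ traces on any $m\ge2$ vertices. This gives the usual packing bound [10].

**Lemma 2.3.** *Fix a measure of total mass at most $k$ on the candidates. If a set of witnesses is pairwise distinguished by sets of candidates of measure more than $\delta$, then it has size $O((\log n/\delta)^d)$. The same holds with candidates and witnesses exchanged.*

*Proof.* Some sample of size $O(\log n/\delta)$ distinguishes all pairs. Count the traces on it. ∎

**Homogeneous Arrays.** An *array system* has ordered sets of rows and columns and finitely many *roles*. A role takes an increasing tuple of rows and an increasing tuple of columns, both of fixed lengths. It returns a candidate, a witness, a label from a fixed finite set, or nothing.

The system is *homogeneous* if the following depend only on the roles and on the relative order of the rows and of the columns involved: the labels, the list of a candidate, the index set of a witness, and equality and adjacency of the underlying vertices.

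**Lemma 2.4.** *Given arbitrarily large finite systems with the same roles, there is a homogeneous system on $\mathbb Q\times\mathbb Q$ each finite part of which occurs in one of them. We call it a* limit.

*Proof.* The product Ramsey theorem [13] gives arbitrarily large homogeneous subsystems. These have finitely many possible descriptions, so one description occurs at every size. ∎

The same holds for sequences in place of arrays.

## 3 A Domination Algorithm for Tame Classes

Fix a tame class $\mathcal C$. Give each $x\in X_i$ the measure $\mu(x)=1/|X_i|$, so that $\mu(X)=k$.

### 3.1 The Algorithm in the Abstract

The algorithm recurses on the output of the following lemma.

**Lemma 3.1 (Clustering).** *For each $k\ge2$ there are $\gamma>0$ and $0<\varepsilon\le 1/k^2$ such that the following holds for large $n$. Suppose that all lists have size more than $n^\varepsilon$. In polynomial time, and with at most $n^{1/k^2}$ calls to instances with fewer variables and no larger lists, one can compute*

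- *a solution of cost $B$, or the value $B=\infty$;*
- *a set $Z\subseteq X$ with $\mu(Z)\le n^{-\gamma}$; and*
- *clusters $Y\subseteq X$ with $\mu(Y)\le n^{-\gamma}$ and $\sum_Y\mu(Y)^2\le k$,*

*such that every solution of cost less than $B$ meets $Z$ or lies inside a cluster.*

*Proof of Theorem 1.2(1).* Use brute force if $k=1$ or $n$ is small. If some list has size at most $n^\varepsilon$, branch on its variable. Otherwise apply Lemma 3.1. Recurse once for each $i$ with $X_i$ replaced by $X_i\cap Z$, and once for each cluster $Y$ with all lists intersected with $Y$. Discard instances with an empty list, and return the best solution seen.

Each step shrinks some list by a factor $n^\gamma$, so the recursion on $k$ variables has depth at most $k/\gamma$. Let $m$ be the largest list size at a node. The values $m^2$ of its children sum to at most $2km^2$. Hence the sum of $m^2$ over all nodes is at most a constant times its value at the root.

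Each node makes at most $n^{1/k^2}$ calls with fewer variables. By induction on $k$, the total number of nodes is
$$O\bigl(m^2\,n^{\sum_{j=2}^k 1/j^2}\bigr)=O(n^3).$$

The constants chosen below affect the running time, but never the correctness of a returned answer. Dovetailing over their possible values therefore gives a single algorithm. ∎

### 3.2 Cells, Splits and Certificates

**Constants.** Let $A=2dk$ and $J=8^k$. Let $\kappa$ bound the size of the certificates defined below; it depends only on $k$. With $N_0$ from Lemma 4.6, put
$$h_{J+1}=1,\qquad h_j=\max\{N_0(h_{j+1}+A+1),\ h_{j+1}+\kappa A+2\},\qquad h=h_0 .$$
Further, put
$$\varepsilon=\frac1{8d^2k^3(2h+1)},\quad \delta=n^{-\varepsilon},\quad \rho=n^{-\varepsilon/10},\quad\gamma=\frac{\varepsilon}{30},\quad L=\lceil\log_2(1/\gamma)\rceil,\quad\theta=\frac1{\lceil\log_2 n\rceil}.$$

**Cells.** We may assume $W\ne\emptyset$. Greedily choose a maximal set of witnesses that are pairwise distinguished on $\mu$-measure more than $\delta$. Assign to every witness $w$ a *representative* $\hat w$ in this set that differs from it on measure at most $\delta$. A candidate is *exceptional* for $w$ if it covers exactly one of $w$ and $\hat w$.

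Partition each list into classes according to the representatives covered. A *cell* is a tuple $\alpha=(\alpha_1,\dots,\alpha_k)$ of classes that together cover all representatives. Every solution lies in a cell. We write
$$S(\alpha,w)=\{i:\alpha_i\text{ covers }\hat w\}\neq\emptyset .$$
By Lemma 2.3 there are at most $\delta^{-2d}$ representatives, and thus at most $\delta^{-2d^2k}$ cells.

**Contexts.** A *context* is a sequence of cells $\beta=(\beta_{-h},\dots,\beta_{-1},\beta_1,\dots,\beta_h)$. There are at most $n^{1/(4k^2)}$ pairs of a cell and a context. The following notions refer to a fixed context.

A *frame of level $j$* is a set $F$ of $h_j$ negative and $h_j$ positive indices of the context. For $j\le J$, let $F^\circ$ consist of the $h_{j+1}$ smallest and the $h_{j+1}$ largest indices of $F$.

A *type* is a pair $\tau=(S,S')$ of subsets of $[k]$. Let $D_\tau(F)$ be the set of witnesses $w$ such that $S(\beta_t,w)=S$ for all negative $t\in F$, and $S(\beta_t,w)=S'$ for all positive $t\in F$. We call $\tau$ a *$C$-type* if
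$$S\cap S'\subseteq C\quad\text{and}\quad C\cap(S\cup S')\ne\emptyset .$$
For $F$ of level $j\le J$, let $E_C(F)$ be the union of the sets $D_\tau(F')$ over all $C$-types $\tau$ and all frames $F'\subseteq F$ of level $j+1$. Informally, these are the witnesses that $C$ cannot leave to any other variable.

Now fix also a cell $\alpha$ and a frame $F$ of level at most $J$. All candidates in the next two definitions are taken from $\alpha$.

**Definition 3.2.** A *split* consists of a partition of $[k]$ into at least two parts and a $k$-tuple $\bar s$ such that $\bar s_C$ covers $E_C(F)$ for every part $C$. Its cost is that of $\bar s$.

**Definition 3.3.** A *link* consists of sets $C\subseteq\Lambda\subsetneq[k]$, a $C$-type $\tau$, a witness $w\in D_\tau(F)$, a tuple $\bar z$ indexed by $\Lambda$ that misses $w$, and a candidate $y$ with index outside $\Lambda$ that covers $w$. Its *errors* are the witnesses in $D_\tau(F^\circ)$ missed by both $\bar z$ and $y$.

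The pair $\{x,x\}$ has an empty *certificate* of depth $0$. A certificate of depth $t+1$ for an unordered pair $\{x,x'\}$ is either one of depth $t$, or a link together with certificates of depth $t$ for $\{y,x'\}$ and for all $\{x,z_i\}$ with $i\in C$. By default, the depth is $k$.

**Lemma 3.4.** *For every solution $\bar a$ and every context there is a frame for which $\bar a$ forms a split, or all pairs $\{a_i,a_j\}$ have error-free certificates whose candidates are entries of $\bar a$.*

*Proof.* The *profile* of $F$ is the set of pairs $(\tau,\Lambda)$ such that $\bar a_\Lambda$ misses a witness of $D_\tau(F)$. It has at most $J$ elements and can only grow when $F$ shrinks. Hence some frame $F$ of a level $j\le J$ has the same profile as all its subframes of level $j+1$.

Start with the partition of $[k]$ into singletons. Suppose that some part $C$ and some $C$-type $\tau$ are such that $\bar a_C$ does not cover $D_\tau(F)$. Add indices to $C$ one by one until $D_\tau(F)$ is covered. Let $i$ be the last index added, and $\Lambda$ the set reached just before.

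By the choice of $F$, the tuple $\bar a_{\Lambda\cup\{i\}}$ also covers $D_\tau(F^\circ)$. So $\bar z=\bar a_\Lambda$ and $y=a_i$ give an error-free link. Merge $C$ with the part containing $i$. After $t$ merges, all pairs within a part have certificates of depth $t$.

If one part remains at the end, we are done. Otherwise each $\bar a_C$ covers $D_\tau(F)$ for all $C$-types $\tau$. By the choice of $F$, it then covers $E_C(F)$. ∎

**Lemma 3.5.** *Given $Z'\subseteq X$ and a probability distribution $\omega$ on $W$, one can do the following in polynomial time. For every pair with an error-free certificate avoiding $Z'$, find a certificate avoiding $Z'$ in which the errors of each link have $\omega$-measure at most $k\theta$.*

*Proof.* Use dynamic programming on the depth. For each pair, try all choices of $C,\Lambda,\tau,w$ and $y$. The admissible values of each $z_i$ then form a list. From each list choose a maximal subset that is pairwise distinguished on $\omega$-measure more than $\theta$, and try all combinations.

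By Lemma 2.3 there are $O(\log^{2dk}n)=O(n)$ combinations. If an error-free choice exists, rounding its entries to the chosen subsets creates errors of measure at most $k\theta$. ∎

### 3.3 Implementation of the Clustering Step

We maintain a multigraph on $X$. Initially it has an edge $(\{x,x'\},\alpha)$ for every cell $\alpha$ and every two candidates of $\alpha$ from different lists. We start with $B=\infty$ and $Z=\emptyset$.

Let $\nu=\mu/k$. Let $\Gamma$ be the set of pairs joined by a walk with between $1$ and $L$ edges, and let $\Gamma(u)=\{v:(u,v)\in\Gamma\}$.

**Random Routes.** Suppose $\nu^2(\Gamma)\ge\rho$, where $\nu^2$ is the product measure. Call $(u,v)$ *poor* if $\nu(\Gamma(u)\cap\Gamma(v))<\rho^3$. For $U=\Gamma(x)$ with $x\sim\nu$, the expectation of $\nu(U)^2$ is at least $\rho^2$. The expected measure of the poor pairs in $U^2$ is at most $\rho^3$. So we can find $U$ with
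$$\nu(U)^2-\tfrac1{2\rho}\,\nu^2(\text{poor pairs in }U^2)\ \ge\ \rho^2/2 .$$
Then $\nu(U)\ge\rho/2$, and at most a $2\rho$-fraction of $U^2$ is poor.

To draw a *random route*, pick $u$ and $v$ independently from $\nu$ conditioned on $U$. If they form a poor pair, there is no route. Otherwise pick $x$ from $\nu$ conditioned on $\Gamma(u)\cap\Gamma(v)$. Concatenate uniformly random walks with between $1$ and $L$ edges from $u$ to $x$ and from $x$ to $v$.

Each half has prescribed ends $a,b$ with probability at most $2\rho^{-4}\nu(a)\nu(b)$. Let $\pi(e)$ be the expected number of occurrences of the edge $e$ on the route, divided by $2L$. Then $\pi$ has total mass at most $1$, and it is computable in polynomial time by counting walks.

**Testing a Context.** The test keeps probability distributions $\omega$ and $\omega_e$ on $W$, the latter for each edge $e$. All are initially uniform. It runs $\theta^{-2}$ rounds, and round $r$ is as follows.

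1. Let $Z_r$ be the set of candidates that are exceptional for witnesses of total $\omega$-measure more than $\theta$.
2. For every cell, frame and partition, compute a cheapest split avoiding $Z_r$, if one exists. This takes one call with fewer variables for each part.
3. For every edge $e$, apply Lemma 3.5 to its ends and its cell, with $Z_r$, $\omega_e$ and each frame. Keep one certificate if any is found.
4. Let $\lambda(w)$ be the $\pi$-mass of the edges whose certificate, or one of the computed splits of whose cell, contains a candidate exceptional for $w$. Let $\lambda_e(w)=1$ if $w$ is an error in the certificate of $e$, and $\lambda_e(w)=0$ otherwise. Multiply $\omega(w)$ by $1+\lambda(w)$ and $\omega_e(w)$ by $1+\lambda_e(w)$, and normalize.

By Markov's inequality, $\mu(Z_r)\le\delta/\theta$.

**Lemma 3.6.** *For all $w$ and $e$, the averages of $\lambda(w)$ and of $\lambda_e(w)$ over the rounds are $O(\theta)$.*

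*Proof.* Each edge accounts for $O(1)$ candidates, all outside $Z_r$. So $\lambda$ has expectation $O(\theta)$ under $\omega$. Without normalization, the total weight thus grows by a factor $1+O(\theta)$ per round, while that of $w$ grows by at least $2^{\lambda(w)}$. Hence the sum of $\lambda(w)$ over all rounds is at most $\log_2|W|+O(\theta^{-1})=O(\theta^{-1})$. The same argument applies to $\lambda_e$, by Lemma 3.5. ∎

> **Clustering Algorithm.** While $\nu^2(\Gamma)\ge\rho$, run a phase of four steps.
>
> - **Route Step:** Compute $\pi$.
> - **Test Step:** Test every context.
> - **Mixing Step:** Try all $k$-tuples of candidates occurring in the splits computed in this phase. If one is a solution of cost less than $B$, store the best and update $B$.
> - **Deletion Step:** An edge *fails* a context if, in some round, it has neither a certificate nor a split of its cell of cost less than $B$. Choose the context whose failing edges have the largest $\pi$-mass. Delete these edges, and add the sets $Z_r$ of this context to $Z$.

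Lemmas 3.4 and 3.5 give the following invariant: *if a solution has cost less than $B$ and avoids $Z$, then all edges between its entries that carry its cell are still present.*

### 3.4 Overall Running Time Analysis

Section 4 proves the next lemma.

**Lemma 3.7 (Progress).** *For large $n$, every phase deletes edges of $\pi$-mass at least $\theta$.*

*Proof of Lemma 3.1.* Let $m(a,b)$ count the walks from $a$ to $b$ with between $1$ and $L$ edges, and put
$$\Psi=\sum_{a,b}\nu(a)\nu(b)\ln(1+m(a,b))=O(\log n).$$
Suppose a phase destroys a fraction $\phi(a,b)$ of these walks. Then $\Psi$ drops by at least $\frac12\sum\nu(a)\nu(b)\phi(a,b)$. The random route contains a deleted edge with probability at least $\theta$ and at most $4\rho^{-4}\sum\nu(a)\nu(b)\phi(a,b)$.

Thus $\Psi$ drops by at least $\theta\rho^4/8$, and there are at most $\rho^{-5}$ phases. A phase computes $O(n^{1/(4k^2)}\theta^{-2})$ splits. So the Mixing Step takes polynomial time, and there are at most $n^{1/k^2}$ calls in total.

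After the last phase, add to $Z$ all $u$ with $\nu(\Gamma(u))>\sqrt\rho$. Then
$$\mu(Z)\le\rho^{-5}\theta^{-3}\delta+k\sqrt\rho\le n^{-\gamma}.$$
Remove $Z$ from the multigraph. Every remaining ball of radius $L$ has $\mu$-measure at most $k\sqrt\rho+\delta\le n^{-\gamma}$.

Pick a remaining vertex, and let $b_r$ be the measure of its ball of radius $r$ in the remaining graph. Some $r<L$ satisfies $b_{r+1}^2\le b_r$, since otherwise $b_L>n^{-2^{-L}}\ge n^{-\gamma}$. Output the ball of radius $r+1$ as a cluster, remove the ball of radius $r$, and repeat.

The removed balls are disjoint, so $\sum_Y\mu(Y)^2\le k$. By the invariant, a solution of cost less than $B$ that avoids $Z$ is a clique. It lies in the cluster of the first removed ball that it meets. ∎

## 4 Homogeneous Arrays in Tame Classes

All limits in this section come from instances on graphs of the tame class $\mathcal C$. The letters $P$ and $Q$ denote finite sets of rows and columns. "Definable" refers to a graph realizing the relevant finite part, with a number of variables independent of $P$ and $Q$. We use Lemma 2.1 throughout, and $\xi>0$ is small compared with the distances within $P$ and $Q$.

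### 4.1 Selectors

Fix a witness role $w^{pq}$ in a homogeneous array. For a candidate role $x^{pq}$ and signs $a,b\in\{-,0,+\}$, the bit $x[a,b]$ records whether $x^{p'q'}$ covers $w^{pq}$ when $p'-p$ has sign $a$ and $q'-q$ has sign $b$.

The *horizontal word* of $x$ at $b$ is $x[-,b]\,x[0,b]\,x[+,b]$. It is *outer* if $b\neq0$ and *middle* otherwise. Vertical words are defined symmetrically. A word is *sharp* if it is nonconstant and differs from $101$. A *gap* is a pair of nonconstant words, possibly equal, of which the first begins with $1$ and the second ends with $1$.

A *row selector* for $P\times Q$ is a definable relation $\{s_p:p\in P\}$ such that the first entry of $s_p$ determines $p$, and $s_p$ misses $w^{p'q}$, for $(p',q)\in P\times Q$, exactly if $p'=p$.

**Lemma 4.1.** *If two outer horizontal words form a gap, then row selectors exist for all $P\times Q$. If $|Q|=1$, middle words may be used as well.*

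*Proof.* Take the two roles $x,x'$ in fixed columns with the required signs relative to $Q$. If one of the words is $101$, the list of that role is already a selector.

Otherwise the words have the forms $1{*}0$ and $0{*}1$. Use the lists $\{x^{p+\xi}\}$ and $\{x'^{\,p'-\xi}\}$ with $p,p'\in P$. Demand that the two variables cover the witnesses in the rows $P+2\xi$ and the columns $Q$. This holds exactly if $p'\ge p$. Minimizing $p'-p$ gives the selector. ∎

**Lemma 4.2.** *Let $T$ be a finite set of witnesses $w^{pq}$ with $p\in P$, and let $\sigma$ be a definable relation. Suppose that each $s\in\sigma$ misses some witness of $T$, and only witnesses in one row $p(s)$, which is determined by its first entry.*

*Let $y$ have a sharp horizontal word at $b$, and let all columns of a finite set $Q'$ have sign $b$ relative to the columns of $T$. Suppose that row selectors exist for single columns. Then $\{(s,y^{p(s)q}):s\in\sigma,\ q\in Q'\}$ is definable.*

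When this relation is definable, we say that $y$ is *attached* to $\sigma$ on $Q'$.

*Proof.* Suppose the word is $010$, $110$ or $011$. Let a new variable range over $y^{pq}$ with $(p,q)\in P\times Q'$. Its value determines $p$, because the word is nonconstant. Demanding that $s$ and this variable cover $T$ says $p=p(s)$, $p\le p(s)$ or $p\ge p(s)$, respectively. Minimizing the difference gives equality.

If the word is $001$, the same argument defines the relation with $y^{p(s)+\xi,q}$ in place of $y^{p(s)q}$. Fix a column $q_0$ of $T$. For $p,r\in P$, both $y^{pq}$ and $y^{p+\xi,q}$ cover $w^{r-\xi,q_0}$ exactly if $p\ge r$. So both can be matched with a row selector for $(P-\xi)\times\{q_0\}$, and composing removes the shift. The word $100$ is symmetric. ∎

**Lemma 4.3.** *If two outer horizontal words form a gap, then every outer vertical word is constant.*

*Proof.* Let $y$ have a nonconstant outer vertical word. Take $|Q|=N$ and $|P|=N^2$, a row selector $\{s_p\}$ for $P\times Q$, and any map $g\colon P\to Q$. Take candidates $y_q$, for $q\in Q$, from a fixed row on the appropriate side of $P$. If the word is $001$ or $100$, shift their columns by $\xi$ or $-\xi$, respectively.

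If the word is sharp, demand that $s_p$ and $y_q$ cover all $w^{r,g(r)}$, and minimize as above. If it is $101$, demand that they cover all $w^{rq'}$ with $q'\ne g(r)$. In both cases we define $\{(s_p,y_{g(p)}):p\in P\}$. Applying this to both coordinates of a bijection $P\to Q^2$ defines a grid of order $N$, contradicting tameness. ∎

### 4.2 Links Tie Their Ends

Two candidate roles $x,y$ are *row-tied* if the value of each determines its row, and
$$\{(x^{pq},y^{pq'}):p\in P,\ q,q'\in Q\}$$
is definable for all $P,Q$. *Column-tied* is defined symmetrically. They are *point-tied* if both are injective and $\{(x^{pq},y^{pq}):(p,q)\in P\times Q\}$ is always definable. They are *tied* if they are equal or one of these three conditions holds.

**Lemma 4.4.** *Being tied is an equivalence relation.*

*Proof.* Composition gives transitivity, unless some $y$ is row-tied to $x$ and column-tied to $z$. In that case, for fixed $p_0$ and $q_0$, the grids $\{(x^{pq_0},z^{p_0q},y^{pq})\}$ are definable, which is impossible. ∎

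**Lemma 4.5.** *Let $\mathcal R$ be a finite set of candidate roles, let $y\in\mathcal R$, and let $\mathcal R_0\subseteq\mathcal R\setminus\{y\}$. Suppose that*

- *(a) for all signs $a,b$, some $x\in\mathcal R$ has $x[a,b]=1$;*
- *(b) $y$ is the only $x\in\mathcal R$ with $x[0,0]=1$;*
- *(c) every $x\in\mathcal R$ with $x[-,-]=x[+,+]=1$ lies in $\mathcal R_0$;*
- *(d) some $x\in\mathcal R_0$ has $x[-,-]=1$ or $x[+,+]=1$.*

*Then $y$ is tied to a role in $\mathcal R_0$.*

*Proof.* Call a role *flat* if its eight bits other than $[0,0]$ are equal, and a *co-matching* if they are all $1$. A co-matching in $\mathcal R$ lies in $\mathcal R_0$ and misses exactly its own witness. If $y$ is flat, it covers exactly its own witness.

*Case 1: $\mathcal R$ contains a co-matching $z$.* If $y$ is flat, demanding that $z$ and $y$ cover all witnesses of $P\times Q$ shows that they are point-tied.

Suppose $y$ is not flat. By (c), one of its corner bits is $0$. If every outer word of $y$ with a $0$ at an end were constant, $y$ would be flat. So some outer word is sharp, say the horizontal word at $b$.

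Choose a column $q_1$ of sign $b$ relative to $Q$. Then choose $q_0$ such that $Q\cup\{q_1\}$ has sign $b$ relative to $q_0$. The role $z$ provides row selectors for single columns. By Lemma 4.2, $y$ is attached on $\{q_1\}$ to the list of $z$ on $P\times Q$. It is also attached on $Q\cup\{q_1\}$ to the list of $z$ on $P\times\{q_0\}$. Composing shows that $z$ and $y$ are row-tied.

*Case 2: $\mathcal R$ contains no co-matching.* We first find a gap among the outer horizontal words or among the outer vertical words. If there is none, there are $a_0,b_0\in\{-,+\}$ such that all nonconstant outer horizontal words have $0$ at $a_0$, and all nonconstant outer vertical words have $0$ at $b_0$. Take $x$ with $x[a_0,b_0]=1$. Its horizontal word at $b_0$ is $111$. Hence so are both outer vertical words, and then the other outer horizontal word. So $x$ is a co-matching, a contradiction.

By symmetry, assume the gap is horizontal. By Lemma 4.3 all outer vertical words are constant. Thus every non-flat role has a nonconstant outer horizontal word. Moreover, the middle horizontal word of $y$ is $y[-,-]\,1\,y[+,+]$, which is sharp by (c).

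Let $Q^*=Q\cup(Q\pm\xi)\cup(Q+2\xi)$, and choose columns $q_-<Q^*<q_+$. Let $\sigma$ be a row selector for $P\times(Q^*\cup\{q_-,q_+\})$. We claim that every non-flat role $x$ is attached to $\sigma$ on $Q^*$.

Let the horizontal word of $x$ at $b\neq0$ be nonconstant. Choose $q_0\in\{q_-,q_+\}$ so that $Q^*$ has sign $b$ relative to $q_0$, and let $T=\{w^{pq_0}:p\in P\}$. If the word is sharp, apply Lemma 4.2. If it is $101$, that lemma attaches $y$ on $\{q_0\}$ both to $\sigma$ and to the list of $x$ on $P\times Q^*$, and we compose. This proves the claim.

In particular, all non-flat roles are row-tied to each other. By (d), one of them lies in $\mathcal R_0$. So we may assume that $y$ is flat.

By (a), there are roles $z,z'\ne y$ with $z[0,-]=z'[0,+]=1$. They are not flat, and by (b) their middle vertical words form a gap. It follows that both are injective. Attach them to the same tuple of $\sigma$. Inside its row, perform the construction of Lemma 4.1 vertically. We place its demands in all rows of $P$ and add the variables of $\sigma$ to each, so that the other rows are covered.

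The resulting relation has one tuple for each $(p,q)\in P\times Q$, and this tuple misses only $w^{pq}$ within $P\times Q$. Demanding that it and $y$ together cover all witnesses of $P\times Q$ forces the value $y^{pq}$. So $y$ is attached to $\sigma$ as well, and is row-tied to all non-flat roles. ∎

### 4.3 Splits Can Be Mixed

**Lemma 4.6.** *For every $m$ there is $N=N_0(m)$ such that no instance with $k$ variables on a graph of $\mathcal C$ contains the following configuration. It consists of tuples $\bar s^1,\dots,\bar s^N$, a partition of $[k]$ into $g$ parts, and, for every $g$-element set $\Pi\subseteq[N]$, a witness $w_\Pi$ such that:*

1. *for some bijection $C\mapsto p_C$ from the parts to $\Pi$, every $\bar s^{p_C}_C$ misses $w_\Pi$;*
2. *for $p\notin\Pi$, the set $S(p)=\{i:s_i^p\text{ covers }w_\Pi\}$ is nonempty;*
3. *for every position $p$, part $C$ and $C$-type $(S,S')$, if $S(\cdot)$ equals $S$ at $m$ positions before $p$ and $S'$ at $m$ positions after $p$, all outside $\Pi$, then $\bar s^p_C$ covers $w_\Pi$.*

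*Proof.* Otherwise, pass to a limit indexed by $\mathbb Q$. Fix $\Pi=\{p_1<\dots<p_g\}$ and $w=w_\Pi$, and let $C_t$ be the part assigned to $p_t$. On the $g+1$ open intervals determined by $\Pi$, the set $S(\cdot)$ takes constant values $S_0,\dots,S_g$.

Call $t$ *falling* if some $i\in S_{t-1}$ has $i\notin S_t$ or has $s_i^{p_t}$ missing $w$. Call $t$ *rising* if some $i\in S_t$ has $i\notin S_{t-1}$ or has $s_i^{p_t}$ missing $w$. We first show:

> (∗) If $t$ is falling and $t'\ge t$ is rising, then no $t''$ outside $[t,t']$ is falling or rising.

Form a block from $p_t,\dots,p_{t'}$ and points just before and after each of them. Form another block from $p_{t''}$ and points just before and after it. Keep the rest of $\Pi$ fixed. Let the first block range over consecutive disjoint copies, which serve as rows. Let the second do the same for the columns. The falling and the rising index give outer horizontal words $10{*}$ and ${*}01$, which form a gap. A falling or rising $t''$ would give a nonconstant outer vertical word, contradicting Lemma 4.3. This proves (∗).

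Next, some part meets both $S_0$ and $S_g$. This is clear if these sets intersect. Otherwise let $C$ be a part meeting $S_0$. Then $(S_0,S_g)$ is a $C$-type, and (3) with $p>p_g$ shows that $C$ meets $S_g$.

We deduce that some part meets all of $S_0,\dots,S_g$. If every rising index strictly precedes every falling index, each $S_a$ contains $S_0$ or $S_g$, and we are done. Otherwise take a shortest interval $[t,t']$ as in (∗). No index other than $t$ and $t'$ is falling or rising. If $t=t'$, each $S_a$ equals $S_0$ or $S_g$. If $t<t'$, then $t$ is not rising and $t'$ is not falling, so the nonempty set $S_t$ is contained in every $S_a$.

Let $C_t$ be a part meeting all $S_a$. By (1), $t$ is both falling and rising. By (∗), every $t''\ne t$ is neither, so (1) implies that $C_{t''}$ is disjoint from $S_{t''-1}\in\{S_0,S_g\}$. Hence $S_0\cap S_g\subseteq C_t$, and $(S_0,S_g)$ is a $C_t$-type. Now (3) with $p=p_t$ contradicts (1). ∎

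### 4.4 Proof of the Progress Lemma

Suppose Lemma 3.7 is false. Then, for arbitrarily large $n$, there is a phase in which the failing edges of every context have $\pi$-mass less than $\theta$.

**Sampling an Array.** Fix $M$, and take such a phase with $n$ large. Sample $u_p,v_q$, for $p,q\in[M]$, independently from $\nu$ conditioned on $U$. Complete each pair $(u_p,v_q)$ independently to a random route. For $\ell\le2L$, let $\alpha_\ell^{pq}$ be the cell of its $\ell$-th edge, or a fixed cell if there is no such edge.

Increasing tuples $\bar p=(p_{-h},\dots,p_h)$ and $\bar q=(q_{-h},\dots,q_h)$ determine the context $(\alpha_\ell^{p_tq_t})_{t\ne0}$. For each $(\ell,\bar p,\bar q)$, choose an independent uniformly random round of the test of this context. If the route at $(p_0,q_0)$ has an $\ell$-th edge, its *record* at $(\bar p,\bar q)$ is its certificate in that round or, failing that, a cheapest computed split of its cell, provided this costs less than $B$.

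We *name* all witnesses of links in records. For every tuple that is composed from splits in records and is not a solution, we also name the first witness it misses. The *support* of a named witness consists of all rows and columns of the records it comes from.

With probability tending to $1$, the following hold.

- **(P1)** All routes and the records of all their edges exist. The $u_p$ are distinct, and so are the $v_q$.
- **(P2)** No candidate of a record at $(\bar p,\bar q)$ is exceptional for a named witness whose support avoids row $p_0$ and column $q_0$.
- **(P3)** No witness of a link in one record is an error of a link in another record.

For (P1), poor pairs and coincidences have probability $o(1)$. The route at $(p_0,q_0)$ is independent of the context, so it contains a failing edge with probability at most $2L\theta$.

For (P2), condition on the routes outside row $p_0$ and column $q_0$, and on the rounds of the other records. This fixes the context and the witness, and Lemma 3.6 for $\lambda$ bounds the probability by $O(\theta)$.

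For (P3), condition on everything except the round of the second record, and use Lemma 3.6 for $\lambda_e$. In each case the number of events is bounded in terms of $M$, so a union bound suffices.

**Passing to the Limit.** We use as roles the vertices of the routes, the contents of the records, the named witnesses, and the sets $S(\alpha,w)$ for the cells and witnesses above. We also use the following label: for $d$ cells in increasing rows and columns and for $i\in[k]$, the traces of all representatives on their $i$-th classes.

Apply Lemma 2.4. In the limit, all routes have the same length. Fix an edge position $\ell$ and omit it from the notation. We have:

- **(P4)** For each named $w$, the set $S(\alpha^{tt},w)$ changes at most $A$ times as $t$ increases.

Indeed, if membership of some $i$ changed $2d$ times, every $0/1$-word of length $d$ would occur along some $d$ diagonal cells. By homogeneity, all these words would be traces on the same $d$ cells. This contradicts Lemma 2.2.

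All records have the same frame $F$, say of level $j$. They are either all splits with the same partition, or all certificates of the same shape.

**The Records Are Not Splits.** Suppose they are, with $g$ parts. Let $m=h_{j+1}+A+1$ and $N=N_0(m)\le h_j$. For $p\in[N]$, choose $\bar p$ with $p_0=p$, with no other integer entry, and such that the entries indexed by $F$ include $\frac32,\frac52,\dots,N-\frac12$. Let $\bar s^p$ be the split at $(\bar p,\bar p)$. We work in a finite array realizing these records.

For a $g$-element set $\Pi\subseteq[N]$, consider the $g$ cyclic assignments of parts to its elements. Each yields a mixed tuple. The costs of these tuples sum to the total cost of the $\bar s^p$ with $p\in\Pi$. So one of them costs less than $B$. By the Mixing Step it is not a solution, and it misses a named witness $w_\Pi$. This is condition (1) of Lemma 4.6.

For $p\notin\Pi$, property (P2) gives $S(p)=S(\alpha^{pp},w_\Pi)\neq\emptyset$, which is condition (2).

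Suppose that $S(\cdot)$ takes the same value at $m$ positions. By (P4), the cells at $h_{j+1}$ half-integers between these positions give that value too. Thus the hypothesis of condition (3) implies $w_\Pi\in E_C(F)$ in the context of $\bar s^p$, and so $\bar s^p_C$ covers $w_\Pi$. We have contradicted Lemma 4.6.

**Certificates Tie the Ends of the Edge.** Consider the certificate at $\bar p=\bar q=(-h,\dots,h)$. The set $F\setminus F^\circ$ has at least $\kappa A+2$ negative indices. By (P4), there are two consecutive ones between which, ends included, $S(\alpha^{tt},w)$ is constant for every witness $w$ of the certificate. Choose an integer $t_-$ such that $[t_-,t_-+1]$ lies between them. Choose $[t_+-1,t_+]$ on the positive side in the same way.

Keep the entries with index at most $t_-$ or at least $t_+$ fixed. These include all entries indexed by $F^\circ$. Let the remaining block of entries range over consecutive disjoint copies inside $(t_-,t_+)$, indexed by $\mathbb Q$. Do this independently for rows and for columns. The corresponding certificates form a homogeneous array in the sense of Section 4.1.

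Consider one of their links, with data $C,\Lambda,\tau=(S,S'),w,\bar z,y$. By the choice of $t_\pm$ and by (P2), a role $x$ of the link with index $i$ satisfies
$$x[-,-]=1\iff i\in S,\qquad x[+,+]=1\iff i\in S'.$$
Apply Lemma 4.5 with $\mathcal R=\{z_i:i\in\Lambda\}\cup\{y\}$ and $\mathcal R_0=\{z_i:i\in C\}$. Condition (b) is part of the definition of a link. Conditions (c) and (d) hold because $\tau$ is a $C$-type. The set $D_\tau(F^\circ)$ is the same throughout the array and contains every $w^{pq}$, so (P3) gives (a).

Hence $y$ is tied to some $z_i$ with $i\in C$. By Lemma 4.4 and induction on the depth of the certificate, the two ends of the edge are tied. By homogeneity, this also holds in the original indexing of the routes.

**Conclusion of the Proof.** The argument applies to every $\ell$. By Lemma 4.4, the roles $u^{pq}=u_p$ and $v^{pq}=v_q$ are tied. They are unequal by (P1). Moreover, $u$ does not determine its column and $v$ does not determine its row. This contradiction proves Lemma 3.7, and with it Theorem 1.2(1). ∎

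## 5 Wild Classes and Tame Classes

### 5.1 Hardness on Hereditary Wild Classes

*Proof of Theorem 1.2(2).* Suppose instances with $K$ variables define arbitrarily large grids. For each grid triple choose an optimal solution $\bar z^{pq}$ projecting to it. For every tuple $(z_1^{p_1q_1},\dots,z_K^{p_Kq_K})$ that is not a solution, name a missed witness. Pass to a limit.

The part of the limit on $[N]\times[N]$ induces a graph $G_N$, which lies in $\mathcal C$ by heredity. It is constructible in time $N^{O(K)}$ from the finite description of the limit.

Take the lists $\{z_i^{pq}:p,q\in[N]\}$ and the named witnesses. The solutions are exactly those of the original instance that lie within these lists. After shifting and scaling the original costs,

- each $\bar z^{pq}$ costs $0$;
- every solution costs at least $0$;
- every solution projecting outside the grid costs at least $1$.

These conditions form a feasible linear program of size $N^{O(K)}$. So suitable costs can be computed in time polynomial in $N$.

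We reduce from Multicolored Clique on vertex set $[N]$ with color classes $V_1,\dots,V_t$. Take a copy of the instance for every $(i,j)\in[t]^2$. Copies with the same $i$ share their $u$-variable, and copies with the same $j$ share their $v$-variable. In copy $(i,j)$, allow $x_{pq}$ only if $p\in V_i$, $q\in V_j$, and either $i=j$ and $p=q$, or $i\ne j$ and $pq$ is an edge.

The resulting instance on $G_N$ has at most $Kt^2$ variables. It has a solution of cost at most $0$ exactly if there is a multicolored clique. ∎

*Proof of Theorem 1.3.* If zero-cost instances define large grids, the reduction above works with zero costs.

For the other direction, observe that Lemma 2.2 uses no costs, and that Section 4 minimizes only when one of the words $100$, $110$, $001$, $011$ occurs. Such a word yields arbitrarily long ladders in the domination relation. By [5, Lemma 4.7], a ladder of order $2\ell$ in this relation gives a semi-induced ladder of order $\ell$. So on a ladder-free class, every grid constructed in the analysis is defined with zero costs. ∎

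### 5.2 Relation to Known Graph Classes

*Proof of Theorem 1.4.* **(1)** By [5, Theorem 4.1 and Corollary 3.2], every vertex set contains a subset of size bounded in terms of $K$ that is dominated by the same sets of at most $K$ vertices. Apply this to the demands with each fixed index set $I$.

We may thus assume that there are boundedly many demands. The solutions then form a union of boundedly many Cartesian products. So do the optimal solutions and their projections. But a product contained in a grid has at most one element.

For the other two items we use an *exchange principle*. Take two optimal solutions whose grid triples lie in different rows and different columns. Exchange a set of coordinates that contains the $u$-coordinate but not the $v$-coordinate. Then one of the new tuples is not a solution. Otherwise both would be optimal, since the total cost is unchanged, yet they project outside the grid.

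**(2)** We use flip-separability [2]. For a monadically dependent class and any $r$, there is $t$ with the following property. For every graph $G$ in the class and every vertex set $T$ with $|T|\ge2$, there is a graph $G'$ in which each ball of radius $r$ contains at most half of $T$. It is obtained by partitioning $V(G)$ into $t$ parts and complementing adjacency between some pairs of possibly equal parts.

Suppose $K$ variables define a large grid. Apply this with $r=6K$ and $T=\{v_q\}$, and measure distances in $G'$. Greedily choose many optimal solutions in distinct rows and columns whose $u$- and $v$-entries are at distance more than $r$. By Ramsey's theorem there are three of them, $\bar z^1,\bar z^2,\bar z^3$, with two properties:

- the part containing $z_i^a$ does not depend on $a$;
- whether $\operatorname{dist}(z_i^a,z_j^b)\le2$ depends only on $i$, $j$ and the sign of $a-b$.

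Join $i$ and $j$ if this inequality holds for some $a,b$. Then $\operatorname{dist}(z_i^2,z_j^2)\le6$; for $a<b$, pass through $z_j^3$ and $z_i^1$. So the component $I$ of the $u$-coordinate does not contain the $v$-coordinate.

Every vertex is at distance more than $1$ from all entries indexed by $I$, or from all other entries. For the indices $i$ on that side, $z_i^1$ dominates the vertex in $G$ exactly if $z_i^2$ does. Exchanging $I$ between $\bar z^1$ and $\bar z^2$ therefore gives two solutions, a contradiction.

**(3)** Let $G$ be the complement of $H$, and let $u$ be the first coordinate. Given large grids, take optimal solutions $\bar z^a$ along their diagonals, apply the exchange principle, and pass to a limit. After possibly reversing the order, $(z_1^a,z_2^b,\dots,z_K^b)$ misses a demand $(w_{ab},I)$ for all $a<b$.

Both $\bar z^a$ and $\bar z^b$ cover this demand. So for some fixed $j\neq1$, the vertex $w_{ab}$ is adjacent in $H$ to $z_1^a$ and $z_j^b$, but not to $z_1^b$ or $z_j^a$.

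If the $w_{ab}$ with $a<0<b$ are distinct, we obtain arbitrarily large $1$-subdivided bicliques in $H$. Otherwise, by homogeneity, $w_{ab}$ depends on at most one index, say $w_{ab}=w_a$. Then $w_a$ is adjacent to $z_j^b$ for all $b>a$ but not for $b=a$. So the $w_a$ are distinct, and we obtain arbitrarily large bicliques. Either outcome contains the excluded subgraph. ∎

## 6 Beyond Dominating Set

**Distance-$r$ Domination.** Applying the algorithm to $r$-th powers solves the weighted distance-$r$ problem on every class whose $r$-th powers are tame.

**Set Cover.** Let the candidates be sets and let the demands refer to elements. The proof of Theorem 1.2 uses the symmetry of domination only to bound the VC-dimension on both sides. For set systems, a bound on one side gives a bound on the other. Hence the same dichotomy holds for weighted Set Cover with lists and demands, on every class of set systems closed under deleting sets and elements.

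## 7 Conclusion

Unless FPT = W[1], Weighted List Domination is fpt on a hereditary class exactly if the class is tame. Small domination cores and monadic dependence are two different ways of being tame.

Two questions remain. First, does Theorem 1.3, with List Domination on both sides, hold without the ladder-free assumption? Our proof uses costs to turn the inequalities expressed by ladders into equalities. Second, can the running time on tame classes be made almost linear?
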